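\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Canonical divisors over imperfect fields]
{Canonical divisors over imperfect fields: a short proof of Tanaka's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Tanaka proved that, on passing from a proper normal variety to its normalised geometric base change, the canonical class drops by $p-1$ times a sum of $\gamma$ nonzero effective divisors. Here $\gamma$ is the largest number of successive inseparable base changes that destroy normality. We give a short proof of this theorem, including the finiteness of $\gamma$. It uses no foliations, conductors, compactifications or intersection theory. We then deduce the genus change formula for regular curves.
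\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic $p>0$, a fibration with smooth total space may have only non-normal, or even non-reduced, geometric fibres. Its generic fibre is nevertheless regular. One is thus led to compare a normal variety $X$ over an imperfect field $k$ with the normal variety $(X\times_k k^{1/p^\infty})^N_{\red}$, and in particular to compare their canonical divisors.

For this purpose, Tanaka \cite{Tan21} attached the following numbers to $X$ (Definition \ref{d-gamma}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The {\em capacity of denormalising base changes} $\gamma(X/k)$ is the largest number of times that normality can be lost along a tower of purely inseparable base changes, if we reduce and normalise after each one.
\item The {\em Frobenius length of geometric non-normality} $\ell_F(X/k)$ is the number of Frobenius base changes that this process needs to reach a geometrically normal variety.
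\end{enumerate}
This article gives a short proof of his main theorem \cite[Theorems 1.1 and 4.4]{Tan21}.

\begin{thm}[Theorems \ref{t-finite} and \ref{t-main}]\label{i-main}
Suppose that $X$ is a normal variety over a field $k$ of characteristic $p>0$, with $k$ algebraically closed in $K(X)$. Take $k'\in\{k^{1/p^\infty},\overline k\}$ and write $f:Y=(X\times_k k')^N_{\red}\to X$ for the natural morphism. Then $\gamma(X/k)$ is finite, and
\[
K_Y+(p-1)\sum_{i=1}^{\gamma(X/k)}C_i\sim f^*K_X
\]
for some effective Weil divisors $C_i$ on $Y$. When $X$ is proper or geometrically reduced over $k$, all the $C_i$ may be taken nonzero. All of this remains true with $\ell_F(X/k)$ in place of $\gamma(X/k)$.
\end{thm}

We obtain the finiteness of $\gamma(X/k)$ from the following bound, which we have not found in the literature.

\begin{thm}[Theorem \ref{t-finite}]\label{i-finite}
Take $X$ as above and a finite purely inseparable extension $k\subset m$ for which $(X\times_k m)^N_{\red}$ is geometrically normal over $m$. Then $\gamma(X/k)\leq\log_p[m:k]$.
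\end{thm}

\subsection{Earlier work}

The factor $p-1$ was found by Tate \cite{Tat52} for geometrically integral curves. Schr\"oer \cite{Sch09} reproved this case using a theorem of Kiehl and Kunz \cite{KK65}. In arbitrary dimension, Tanaka \cite{Tan18} showed that the class $f^*K_X-K_Y$ is effective. Patakfalvi and Waldron \cite[Theorems 1.1 and 1.2]{PW22} showed that it is $p-1$ times an effective class. They spread $X$ out over a perfect field, apply Ekedahl's formula for quotients by foliations, and identify the resulting divisor with the conductor when the base change is reduced.

The proof of Theorem \ref{i-main} in \cite{Tan21} relies on both of these theorems of \cite{PW22}. To make conductors available, it decomposes a base change into elemental extensions, enlarging the field of constants at each stage so that the next base change is reduced. It then proves the finiteness of $\gamma(X/k)$ by means of a compactification, Chow's lemma and an intersection number of $f^*K_X-K_Y$.

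Parts of this argument have since been treated in other ways. Ji and Waldron \cite{JW21} refine the foliation method to a canonical linear system, whose fixed and movable parts detect non-normality and non-reducedness. For geometrically integral varieties, Nagamachi and Takamatsu \cite{NT21} compute the conductor of a base change of degree $p$ using completions and the Frobenius coin problem. Under the same hypothesis, Bernasconi and Martin \cite[Section 4]{BM23} bound $\gamma(X/k)$ in terms of $\delta$-invariants.

\subsection{Method}

Our proof rests on two observations.

(I) For a finite purely inseparable extension $k\subset l$, we filter the extension of function fields and keep the base field fixed. Each step adjoins an element $t\in l$ of degree $p$, and we use only that $t$ is a global regular function. Tate's local computation then gives an effective divisor. If all these divisors vanish, then the new structure sheaf has an $\MO_X$-basis consisting of elements of $l$. For proper $X$, taking global sections shows at once that this sheaf is $\MO_X\otimes_k l$. So a non-reduced base change needs no separate treatment.

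(II) With $m$ as in Theorem \ref{i-finite}, a base change that is linearly disjoint from $m$ preserves normality. Along a tower $(k_i)$, the degree $[k_im:k_i]$ must therefore drop whenever normality is lost. This replaces the geometric proof of finiteness.

The local ingredient of (I) is classical. The trace and its transformation rule in Lemma \ref{l-tate} are Tate's, and Proposition \ref{p-degree-p} adapts his argument for curves \cite{Tat52} to points of codimension one. We prove the rule by a computation on the diagonal, in the spirit of Tate's appendix to \cite{MR70} and of \cite{SS75}. The idea that effectivity comes from the elements of $l$ is also present, in the language of foliations, in \cite{PW22} and \cite{JW21}.

Apart from textbook facts on fields, normalisation and divisors, we use only the three standard properties of dualising sheaves stated in Subsection \ref{ss-div}.

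\section{Preliminaries}

This section fixes our conventions and proves the elementary facts on base change that we need.

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item Throughout, $k$ is a field of characteristic $p>0$ and $\kappa:=k^{1/p^\infty}$. A {\em $k$-variety} is a separated integral $k$-scheme of finite type. We write $K(-)$ for function fields and fraction fields, and $(-)^N_{\red}$ for the normalisation of the reduction.
\item A $k$-variety $X$ is geometrically normal exactly when $X\times_k\kappa$ is normal \cite[Tag 038O]{SP}.
\item Given a normal $k$-variety $X$, we put $F:=K(X)$. Purely inseparable extensions of $k$ and of $F$ are regarded as subfields of $F^{1/p^\infty}$, where composites are formed. For $k\subset l\subset\kappa$, we put
\[
X(l):=(X\times_k l)^N_{\red}.
\]
\item Every element of $F\otimes_k l$ has a $p^e$-th power in $F$ for some $e$, so the kernel of the surjection $F\otimes_k l\to Fl$ is the nilradical. Hence $X\times_k l$ is reduced if and only if $F\otimes_k l=Fl$. Moreover, $X(l)$ is a normal $l$-variety, namely the normalisation of $X$ in $Fl$. In particular, $X(l)(l')=X(l')$ for $l\subset l'\subset\kappa$.
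\end{enumerate}

\subsection{Base changes}

The first lemma is a standard limit argument (cf.\ \cite{Sch09}, \cite{JW21}).

\begin{lem}\label{l-finite}
Given a normal $k$-variety $X$ and a field $k\subset l\subset\kappa$, some finite subextension $k\subset m\subset l$ satisfies $X(l)=X(m)\times_m l$. If $l=\kappa$, then $X(m)$ is geometrically normal over $m$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $\Spec R_j$. The integral closure $S_j$ of $R_j$ in $Fl$ is a finitely generated $l$-algebra. The ring $F\otimes_k l$ is noetherian, being a localisation of $R_j\otimes_k l$. We can therefore choose $m$ finite over $k$ so that $F\otimes_k m$ contains generators of the kernel of $F\otimes_k l\to Fl$, and $Fm$ contains $l$-algebra generators of every $S_j$.

The first condition gives $Fm\otimes_m l=Fl$, so $(S_j\cap Fm)\otimes_m l\to S_j$ is injective. The second condition makes it surjective. Thus $X(l)=X(m)\times_m l$. The last assertion follows because $X(\kappa)$ is normal.
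\end{proof}

The next two results are well known. A similar intersection argument appears in \cite[Section 3]{NT21}.

\begin{lem}\label{l-descent}
Take an algebraic extension $k\subset l$ and an integral extension $R\subset S$ of domains containing $k$, with $R$ integrally closed. If $S\otimes_k l$ is an integrally closed domain, then so is $R\otimes_k l$.
\end{lem}

\begin{proof}
The ring $K(S)\otimes_k l$ is a localisation of $S\otimes_k l$, hence a domain. Both it and its subring $K(R)\otimes_k l$ are integral over fields, so they are the fraction fields of $S\otimes_k l$ and $R\otimes_k l$. From $R=S\cap K(R)$ we get
\[
R\otimes_k l=(S\otimes_k l)\cap(K(R)\otimes_k l),
\]
and the right hand side is integrally closed in $K(R)\otimes_k l$.
\end{proof}

The following corollary is needed only for the statement about $\ell_F(X/k)$.

\begin{cor}\label{c-height-one}
A normal $k$-variety $X$ is geometrically normal as soon as $X\times_k k^{1/p}$ is normal.
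\end{cor}

\begin{proof}
We may take $X=\Spec R$. Put $R_e:=R\otimes_k k^{1/p^e}$, so that $R_1$ is an integrally closed subring of $R^{1/p}$. Frobenius identifies $R^{1/p}\otimes_{k^{1/p}}k^{1/p^{e+1}}$ with $R_e$. If $R_e$ is an integrally closed domain, then so is $R_{e+1}$, by Lemma \ref{l-descent} applied to $R_1\subset R^{1/p}$ over $k^{1/p}$. By induction, $R\otimes_k\kappa=\bigcup_eR_e$ is an integrally closed domain.
\end{proof}

\subsection{Weil divisors and dualising sheaves}\label{ss-div}

Consider an integral surjective morphism $f:Y\to X$ of normal varieties, possibly over different fields. By going-down and incomparability, $f$ preserves codimensions of points. We pull back a Weil divisor by pulling back its local equations at points of codimension one. This respects composition and linear equivalence, and it sends nonzero effective divisors to nonzero effective divisors.

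The canonical divisor of a normal $k$-variety $X$ is defined by $\MO_X(K_X)\simeq\omega_{X/k}$. We use the following facts from duality theory; see \cite[Ch.~III]{Har66}, \cite[Theorem 3.6.1]{Con00}, or the summary in \cite[Section 2.3]{Tan18}.
\begin{enumerate}
\item[(D1)] A finite surjective morphism $f:Y\to X$ of normal $k$-varieties satisfies $f_*\omega_{Y/k}\simeq\sHom_{\MO_X}(f_*\MO_Y,\omega_{X/k})$ as $f_*\MO_Y$-modules. Hence $\sHom_{\MO_X}(f_*\MO_Y,\MO_X)$, viewed as a sheaf of rank one on $Y$, has divisor class $K_Y-f^*K_X$.
\item[(D2)] If $Y$ is an $l$-variety and $[l:k]<\infty$, then $\omega_{Y/l}\simeq\omega_{Y/k}$.
\item[(D3)] If $k\subset l$ is algebraic and $X\times_k l$ is a normal $l$-variety, then $K_{X\times_k l}$ is linearly equivalent to the pullback of $K_X$.
\end{enumerate}

\section{Canonical divisors under inseparable extensions}

We treat in turn a field extension of degree $p$ (Subsection \ref{ss-trace}), a morphism of degree $p$ (Subsection \ref{ss-degree-p}), and an arbitrary purely inseparable base change (Subsection \ref{ss-bc}).

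\subsection{Tate's trace}\label{ss-trace}

Let $F\subset L$ be a purely inseparable field extension of degree $p$. We make $\Hom_F(L,F)$ an $L$-vector space by $(c\varphi)(b):=\varphi(cb)$. For $x\in L\setminus F$, write each $b\in L$ as $\sum_{i=0}^{p-1}a_ix^i$ with $a_i\in F$, and put $\tau_x(b):=a_{p-1}$. Since $x^p\in F$, we have
\begin{equation}\label{e-coord}
a_i=\tau_x(x^{p-1-i}b)\qquad(0\leq i\leq p-1).
\end{equation}
Substituting this into $\varphi(b)=\sum_ia_i\varphi(x^i)$, we obtain
\begin{equation}\label{e-dual}
\varphi=\Big(\sum_{i=0}^{p-1}x^{p-1-i}\varphi(x^i)\Big)\tau_x
\qquad\text{for all }\varphi\in\Hom_F(L,F).
\end{equation}

\begin{lem}[Tate]\label{l-tate}
If $x,t\in L\setminus F$ and $t=g(x)$ with $g\in F[T]$, then
\[
\tau_x=g'(x)^{p-1}\tau_t.
\]
\end{lem}

\begin{proof}
Regard $L\otimes_FL$ as an $L$-algebra through the first factor, and put $\xi:=1\otimes x-x\otimes1$. Then $\xi^p=0$ and
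\[
1\otimes t-t\otimes1=g(x+\xi)-g(x)\equiv g'(x)\xi\pmod{\xi^2}.
\]
Hence $(1\otimes t-t\otimes1)^{p-1}=g'(x)^{p-1}\xi^{p-1}$. In characteristic $p$ we have $(U-V)^{p-1}=\sum_{i=0}^{p-1}V^{p-1-i}U^i$, so this reads
\[
\sum_{i=0}^{p-1}t^{p-1-i}\otimes t^i=g'(x)^{p-1}\sum_{i=0}^{p-1}x^{p-1-i}\otimes x^i.
\]
Applying ${\rm id}\otimes\tau_x$ gives $\sum_it^{p-1-i}\tau_x(t^i)=g'(x)^{p-1}$. Now use (\ref{e-dual}) for the generator $t$ and $\varphi=\tau_x$.
\end{proof}

\subsection{Morphisms of degree $p$}\label{ss-degree-p}

When $t$ is a global function, Lemma \ref{l-tate} shows that $\tau_t$ has no zeros and that the orders of its poles are divisible by $p-1$.

\begin{prop}\label{p-degree-p}
Let $f:Y\to X$ be a finite surjective morphism of normal $k$-varieties such that $L:=K(Y)$ is purely inseparable of degree $p$ over $F=K(X)$. Suppose that $t\in H^0(Y,\MO_Y)$ does not lie in $F$. Then there is an effective Weil divisor $C$ on $Y$ with the following properties.
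\begin{enumerate}
\item $K_Y+(p-1)C\sim f^*K_X$.
\item If $C=0$, then $1,t,\dots,t^{p-1}$ is an $\MO_X$-basis of $f_*\MO_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For a point $y\in Y$ of codimension one, consider the discrete valuation rings $A:=\MO_{X,f(y)}$ and $B:=\MO_{Y,y}$. Since $f$ is a finite homeomorphism, $B$ is a free $A$-module of rank $p$. Thus $p$ is the product of the ramification index and the residue degree. If the ramification index is $p$, let $x$ be a uniformiser of $B$. Otherwise, let $x\in B$ lift a generator of the residue field extension. In both cases $x$ generates the $A/\m_A$-algebra $B/\m_AB$, so $B=A[x]=\bigoplus_{i=0}^{p-1}Ax^i$ by Nakayama's lemma.

Write $t=g(x)$ with $g\in A[T]$, so that $g'(x)\in B$. By (\ref{e-dual}) and Lemma \ref{l-tate},
\[
\Hom_A(B,A)=B\tau_x=g'(x)^{p-1}B\tau_t.
\]
The nonzero rational section $\tau_t$ of $\sHom_{\MO_X}(f_*\MO_Y,\MO_X)$ therefore has order $-(p-1)\,{\rm ord}_y\,g'(x)$ at $y$. As $y$ was arbitrary, its divisor is $-(p-1)C$ for an effective Weil divisor $C$. Property (1) follows from (D1).

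If $C=0$, then $\tau_t(B)\subset A$ for every $y$. By (\ref{e-coord}), the coordinates of a local section $b$ of $f_*\MO_Y$ in the basis $(t^i)$ are the $\tau_t(t^{p-1-i}b)$. They are regular in codimension one, hence regular because $X$ is normal. This proves (2).
\end{proof}

\subsection{Purely inseparable base changes}\label{ss-bc}

We next iterate Proposition \ref{p-degree-p}. The outcome is the purely inseparable case of \cite[Theorem 1.1]{PW22} and \cite[Theorem 3.16]{Tan21}.

\begin{thm}\label{t-bc}
Given a normal $k$-variety $X$ and a field $k\subset l\subset\kappa$, write $f:Y=X(l)\to X$ for the natural morphism. Then there is an effective Weil divisor $C$ on $Y$ with the following properties.
\begin{enumerate}
\item $K_Y+(p-1)C\sim f^*K_X$.
\item Suppose that $H^0(X,\MO_X)=k$ or that $X\times_k l$ is reduced. If $C=0$, then $X\times_k l$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
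Take $m$ as in Lemma \ref{l-finite}, so that $Y=X(m)\times_m l$. If $X\times_k l$ is reduced, then so is $X\times_k m$. If $X\times_k m$ is normal, then $X\times_k l=Y$ is normal. By these remarks and (D3), a divisor that works for $m$ pulls back to one that works for $l$. So we may assume that $[l:k]<\infty$. By (D2), we may then compute all canonical divisors over $k$.

Choose $t_1,\dots,t_r\in l$ such that every step of
\[
F\subset F(t_1)\subset F(t_1,t_2)\subset\dots\subset F(t_1,\dots,t_r)=Fl
\]
has degree $p$. To find the next $t_i$, take any $u\in l$ outside the current field, and use the last of $u,u^p,u^{p^2},\dots$ that lies outside it. Let $Y_i$ be the normalisation of $X$ in $F(t_1,\dots,t_i)$, so that $Y_0=X$ and $Y_r=Y$. Being integral over $k$, the element $t_i$ belongs to $H^0(Y_i,\MO_{Y_i})$. Hence Proposition \ref{p-degree-p} applies to $Y_i\to Y_{i-1}$ and gives an effective divisor on $Y_i$. The sum $C$ of the pullbacks of these divisors to $Y$ satisfies (1).

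Suppose that $C=0$. By Proposition \ref{p-degree-p}(2), the monomials $t_1^{e_1}\cdots t_r^{e_r}$ with $0\leq e_i<p$ form an $\MO_X$-basis of $f_*\MO_Y$. If $V\subset l$ denotes their $k$-span, then
\[
f_*\MO_Y=\MO_X\otimes_kV.
\]
If $H^0(X,\MO_X)=k$, then $l\subset H^0(Y,\MO_Y)=V$. If $X\times_k l$ is reduced, then $F\otimes_k l=Fl=F\otimes_kV$. Either way $V=l$, so $X\times_k l=Y$ is normal. This proves (2).
\end{proof}

\section{The capacity $\gamma(X/k)$}

We recall Tanaka's invariants and bound them in Subsection \ref{ss-gamma}. Theorem \ref{i-main} is then proved in Subsection \ref{ss-main}.

\subsection{Definition and finiteness}\label{ss-gamma}

\begin{dfn}[{\cite[Definitions 4.1 and 5.1]{Tan21}}]\label{d-gamma}
Suppose that $X$ is a normal $k$-variety, with $k$ algebraically closed in $F=K(X)$. A {\em tower} is a sequence of fields
\[
k=k_0\subset k_1\subset\dots\subset k_r\subset\kappa
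\]
in which each $k_i$ is algebraically closed in $Fk_i$. Its $i$-th step is {\em denormalising} if $X(k_{i-1})\times_{k_{i-1}}k_i$ is not normal. Equivalently, the natural morphism from $X(k_i)$ to this scheme is not an isomorphism.
\begin{enumerate}
\item $\gamma(X/k)$ is the supremum, over all towers, of the number of denormalising steps. (The infinite towers allowed in \cite{Tan21} give the same supremum.)
\item $\ell_F(X/k)$ is the least $e\geq0$ for which $X(k^{1/p^e})$ is geometrically normal over $k^{1/p^e}$. It exists by Lemma \ref{l-finite}.
\end{enumerate}
\end{dfn}

\begin{rem}\label{r-closed}
The fields $k^{1/p^e}$ and $\kappa$ may occur in a tower. Indeed, if $a\in Fk^{1/p^e}$ is algebraic over $k$, then so is $a^{p^e}\in F$. Hence $a^{p^e}\in k$, that is, $a\in k^{1/p^e}$. The case of $\kappa$ follows by taking the union over $e$.
\end{rem}

\begin{thm}\label{t-finite}
Suppose that $X$ is a normal $k$-variety, with $k$ algebraically closed in $K(X)$. If $k\subset m$ is a finite purely inseparable extension and $X(m)$ is geometrically normal over $m$, then
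\[
\gamma(X/k)\leq\log_p[m:k].
\]
Since Lemma \ref{l-finite} provides such an $m$, the number $\gamma(X/k)$ is finite.
\end{thm}

\begin{proof}
Along a tower, the degrees $d_i:=[k_im:k_i]$ form a non-increasing sequence of powers of $p$ starting at $[m:k]$. It is thus enough to show that the $i$-th step is not denormalising when $d_{i-1}=d_i$.

This equality says that $k_{i-1}m\otimes_{k_{i-1}}k_i=k_im$. Since $X(m)$ is geometrically normal, we also have $X(k_{i-1}m)=X(m)\times_mk_{i-1}m$. Therefore
\[
X(k_{i-1}m)\times_{k_{i-1}}k_i=X(m)\times_mk_im,
\]
which is a normal variety. Lemma \ref{l-descent}, applied to the finite morphism $X(k_{i-1}m)\to X(k_{i-1})$ over affine open sets, shows that $X(k_{i-1})\times_{k_{i-1}}k_i$ is normal.
\end{proof}

\begin{rem}
When $[k:k^p]<\infty$, we may take $m=k^{1/p^e}$ with $e=\ell_F(X/k)$. This gives $\gamma(X/k)\leq\ell_F(X/k)\log_p[k:k^p]$.
\end{rem}

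\subsection{The formula for canonical divisors}\label{ss-main}

It remains to add up the divisors of Theorem \ref{t-bc} along a tower.

\begin{thm}\label{t-main}
Suppose that $X$ is a normal $k$-variety, with $k$ algebraically closed in $K(X)$. Take $k'\in\{\kappa,\overline k\}$ and $n\in\{\gamma(X/k),\ell_F(X/k)\}$, and write $f:Y=(X\times_kk')^N_{\red}\to X$ for the natural morphism. Then
\[
K_Y+(p-1)\sum_{i=1}^nC_i\sim f^*K_X
\]
for some effective Weil divisors $C_1,\dots,C_n$ on $Y$. When $X$ is proper or geometrically reduced over $k$, all the $C_i$ may be taken nonzero.
\end{thm}

\begin{proof}
The field $\kappa$ is perfect and algebraically closed in $F\kappa$ (Remark \ref{r-closed}), so $X(\kappa)\times_\kappa\overline k$ is a normal variety. It is finite and birational over $(X\times_k\kappa)_{\red}\times_\kappa\overline k=(X\times_k\overline k)_{\red}$, and hence
\begin{equation}\label{e-kbar}
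(X\times_k\overline k)^N_{\red}=X(\kappa)\times_\kappa\overline k.
\end{equation}
By (D3), we may therefore assume that $k'=\kappa$.

There is a tower $k=k_0\subset\dots\subset k_r=\kappa$ with exactly $n$ denormalising steps. For $n=\gamma(X/k)$, append $\kappa$ to a tower attaining the supremum, which is finite by Theorem \ref{t-finite}. For $n=\ell_F(X/k)$, take $k\subset k^{1/p}\subset\dots\subset k^{1/p^n}\subset\kappa$. Its first $n$ steps are denormalising by Corollary \ref{c-height-one}, and its last step is not.

Put $X_i:=X(k_i)$, with natural morphisms $\varphi_i:X_i\to X_{i-1}$. For each $i$, choose an effective divisor $E_i$ on $X_i$ with
\[
K_{X_i}+(p-1)E_i\sim\varphi_i^*K_{X_{i-1}}.
\]
For a denormalising step we use the divisor of Theorem \ref{t-bc}, and for any other step we take $E_i=0$, as (D3) allows. Pulling these relations back to $Y=X_r$ and adding them gives the formula, where the $C_j$ are the pullbacks of the $E_i$ from the $n$ denormalising steps.

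If $X$ is proper, then $H^0(X_{i-1},\MO_{X_{i-1}})$ is a finite extension of $k_{i-1}$ inside $Fk_{i-1}$, so it equals $k_{i-1}$. If $X$ is geometrically reduced, then $Fk_{i-1}\otimes_{k_{i-1}}k_i=F\otimes_kk_i=Fk_i$, so $X_{i-1}\times_{k_{i-1}}k_i$ is reduced. In both cases, Theorem \ref{t-bc}(2) shows that $E_i\neq0$ for every denormalising step.
\end{proof}

\section{Genus change formula}

We close by deducing the formula for curves \cite[Theorem 1.2]{Tan21}. It involves the {\em thickening exponent} $\epsilon(X/k)$, defined by the condition that the artinian local ring $K(X)\otimes_k\kappa$ has length $p^{\epsilon(X/k)}$.

\begin{cor}\label{c-genus}
Suppose that $X$ is a regular projective curve with $H^0(X,\MO_X)=k$. Take $k'$, $Y$ and nonzero $C_1,\dots,C_{\gamma(X/k)}$ as in Theorem \ref{t-main}. Then the genera $g_X=\dim_kH^1(X,\MO_X)$ and $g_Y=\dim_{k'}H^1(Y,\MO_Y)$ satisfy
\[
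2g_Y-2+(p-1)\sum_{i=1}^{\gamma(X/k)}\deg_{k'}C_i=\frac{2g_X-2}{p^{\epsilon(X/k)}}.
\]
\end{cor}

\begin{proof}
Theorem \ref{t-main} applies because any element of $F$ algebraic over $k$ is a global function on the normal curve $X$. By Lemma \ref{l-finite} and (\ref{e-kbar}), there is a finite extension $k\subset m\subset\kappa$ with $Y=X(m)\times_mk'$ and $Fm\otimes_m\kappa=F\kappa$.

The artinian local ring $F\otimes_km$ has residue field $Fm$, so its length is $q:=[m:k]/[Fm:F]$, a power of $p$. Applying $-\otimes_m\kappa$ to a composition series of this ring gives a composition series of $F\otimes_k\kappa$. Hence $q=p^{\epsilon(X/k)}$.

The morphism $X(m)\to X$ has degree $[Fm:F]$. The pullback of $K_X$ to $X(m)$ thus has degree $[Fm:F]\deg_kK_X$ over $k$, and degree $q^{-1}\deg_kK_X$ over $m$. It follows that $\deg_{k'}f^*K_X=q^{-1}\deg_kK_X$. By Riemann--Roch, $\deg_kK_X=2g_X-2$ and $\deg_{k'}K_Y=2g_Y-2$. Taking degrees in Theorem \ref{t-main} finishes the proof.
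\end{proof}

\end{document}
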